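\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\dn}{\partial_{\bn}}
\newcommand{\fw}{f_{0,w}}
\newcommand{\alow}{\underline{a}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\dual}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A short existence proof for Cahn-Hilliard models\\
 with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We consider the Cahn-Hilliard system with a singular potential, a
 concentration-dependent gradient coefficient, and optional viscous and
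 sixth order terms. Schimperna and Paw\l ow proved that the sixth order
 problem is well posed and, by a different construction, that the fourth
 order problem has a weak solution. We obtain both theorems from one
 elementary argument: we truncate the potential, minimize the energy step
 by step in time, and take a single limit. No fixed point theorem,
 parabolic regularity theory or theory of maximal monotone operators is
 used, and one hypothesis on the potential turns out to be unnecessary.
 The same estimates give their theorem on the vanishing of the sixth order
 term.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K35, 35K55, 35A01, 35A15.


\section{Introduction}

Let $\Omega\subset\RR^3$ be a smooth bounded domain with boundary $\Gamma$,
let $T>0$, and let $\delta,\eps\ge0$. We study the system
\begin{align}
 \label{CH1} & u_t-\Delta w=0,\\
 \label{CH2} & w=\delta\Delta^2u-a(u)\Delta u-\frac{a'(u)}2|\nabla u|^2
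   +f(u)+\eps u_t
\end{align}
in $Q:=(0,T)\times\Omega$, with the conditions
\begin{equation}\label{CH3}
 u|_{t=0}=u_0\ \text{ in }\Omega,\qquad
 \dn u=\dn w=\delta\dn\Delta u=0\ \text{ on }(0,T)\times\Gamma.
\end{equation}
The coefficient $a$ is bounded and uniformly positive, and $f=F'$ blows up
at the pure states $\pm1$. The model case is
$F(r)=(1-r)\log(1-r)+(1+r)\log(1+r)-\lambda r^2/2$. The system is a mass
conserving gradient flow of the energy
\begin{equation}\label{energy}
 \cE_\delta(u)=\io\Big(\frac\delta2|\Delta u|^2
  +\frac{a(u)}2|\nabla u|^2+F(u)\Big).
\end{equation}
For $\delta>0$ it describes oil-water-surfactant mixtures; see \cite{SP}
for the physical background.

The basic theory of \eqref{CH1}-\eqref{CH3} is due to Schimperna and
Paw\l ow \cite{SP}, whose three principal results are the following.
The first is existence and uniqueness for $\delta>0$ \cite[Thm.~3.2]{SP}.
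Its proof adds an artificial viscosity, smooths the potential and the
initial datum, finds a local solution by Schauder's theorem, continues it,
and identifies the singular term by graph convergence of maximal monotone
operators. The second is convergence as $\delta\searrow0$ for concave $a$
\cite[Thm.~4.2]{SP}. It relies on chain rules in duality and on a theorem
of Brezis about subgradients that are measures. The third is existence for
$\delta=0$ and general $a$ \cite[Thm.~5.1]{SP}, for which a phase-field
regularization is solved by another fixed point argument in parabolic
H\"older spaces.

A different construction for $\delta=\eps=0$, which includes a coupling
with the Navier-Stokes equations, was given by Abels, Depner and Garcke
\cite{ADG}. They solve a time-discrete problem by the Leray-Schauder
principle and a characterization of subdifferentials going back to
\cite{AW}. Both \cite{SP} and \cite{ADG} assume that
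\begin{equation}\label{extra}
 f'(r)/|f(r)|\to+\infty\quad\text{as }|r|\to1.
\end{equation}
Regularity, two-dimensional uniqueness and long-time behavior for the
fourth order problem have recently been studied in \cite{CGGS}, and its
weak solutions serve in \cite{CGR} to approximate a degenerate model.

Our aim is to prove the three theorems of \cite{SP} by one short argument,
which does not need \eqref{extra}. We cut the monotone part of $f$ at height
$n$ and perform $n$ minimization steps of length $T/n$, starting from $u_0$
itself. The direct method is insensitive to the nonconvexity of
\eqref{energy}, so that global approximate solutions and the energy bound
are immediate. Because of the truncation, linear elliptic regularity makes
each minimizer a strong solution of its Euler-Lagrange equation. In the
remaining estimates the singular term is only bounded from below and then
discarded. It is recovered by comparison, and identified through the
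convexity inequality. The cases $\delta>0$ and $\delta=0$ differ only in
the regularity step and in the choice of one test function.

The ingredients are known, and our contribution is to show that they
suffice. The scheme is De Giorgi's method of minimizing movements, used for
Cahn-Hilliard systems in, e.g., \cite{Ga}; a Wasserstein version for a
related system with a nonlinear gradient energy is in \cite{CM}. The change
of variable \eqref{phi} appears in \cite{SP,ADG}, and is applied to the
stationary equation in \cite[Sec.~3]{CGGS}. The test functions of our third
estimate and the contraction estimate for uniqueness are taken from
\cite{SP}, while the bound on the mean of $w$ is a variant of the classical
one (cf.~\cite{KNP}). Variational inequalities have been used to handle
singular potentials in \cite{MZ} and, for higher order energies, in
\cite{Mi,GLNS}. The identity behind Lemma~\ref{lem:coer} is due to
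Dal Passo, Garcke and Gr\"un \cite{DGG}. No result of these papers is used
without proof. We do not discuss the further properties of solutions
obtained in \cite[Sec.~6]{SP}, nor the energy equality.

Section~\ref{sec:tools} contains the hypotheses and two elementary lemmas.
Existence for all $\delta\ge0$ and uniqueness for $\delta>0$ are proved in
Section~\ref{sec:main}. The limit $\delta\searrow0$ is taken in
Section~\ref{sec:limit}.


\section{Notation and technical tools}
\label{sec:tools}

We write $H:=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and
\[
 V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\ \dn v=0\text{ on }\Gamma\}.
\]
Thus $V\subset H\subset V'$, with duality $\dual{\cdot,\cdot}$, and
$W\subset C^0(\overline\Omega)\cap W^{1,4}(\Omega)$. The mean of $v$ is
$v_\Omega$. Define $A:V\to V'$ by $\dual{Av,z}:=(\nabla v,\nabla z)$.
Its restriction to $W$ is self-adjoint in $H$. By elliptic regularity,
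$Av\in H$ implies $v\in W$, and $Av\in V$ implies $v\in H^3(\Omega)$, with
\[
 \|v\|_W\le c\big(\|Av\|+|v_\Omega|\big),\qquad
 \|v\|_{H^3(\Omega)}\le c\big(\|\nabla Av\|+|v_\Omega|\big).
\]
If $g\in V'$ and $\dual{g,1}=0$, we let $\cN g$ be the solution of $Av=g$
with zero mean. On such $g$, the norm $\|g\|_*:=\|\nabla\cN g\|$ is
equivalent to that of $V'$. We shall also use the Gagliardo-Nirenberg
inequality \cite{Ni}
\begin{equation}\label{GN}
 \|\nabla v\|_{L^4(\Omega)}^2\le c\|v\|_{L^\infty(\Omega)}\|v\|_W
 \quad\forall\,v\in W,
\end{equation}
and the Aubin-Lions lemma \cite[Cor.~4]{Si}: bounded subsets of
$L^\infty(0,T;V)\cap H^1(0,T;V')$ are relatively compact in $C^0([0,T];H)$.

Our hypotheses are those of \cite{SP} without \eqref{extra}. For some
constants $\alow>0$ and $\lambda\ge0$, we require
\begin{align}
 \label{hpa} & a\in C^2(\RR),\qquad a\ge\alow,\qquad
   a'(r)=0\ \text{ for }|r|\ge2;\\
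 \label{hpf} & f\in C^1(-1,1),\qquad f(0)=0,\qquad f'\ge-\lambda,\qquad
   \lim_{|r|\to1}f(r)r=+\infty.
\end{align}
The function $f_0(r):=f(r)+\lambda r$ is nondecreasing. We set
$F_0(r):=\int_0^rf_0\in[0,+\infty]$ for $|r|\le1$, $F_0(r):=+\infty$ for
$|r|>1$, and $F(r):=F_0(r)-\lambda r^2/2$.


\subsection{The diffusion operator}

For $v\in W$ and $r\in\RR$, let
\begin{equation}\label{phi}
 \cA(v):=-a(v)\Delta v-\frac{a'(v)}2|\nabla v|^2,\qquad
 \phi(r):=\int_0^r\sqrt{a(s)}\,ds.
\end{equation}
By \eqref{hpa}, both $\phi$ and $\phi^{-1}$ have bounded first and second
derivatives on $\RR$.

\begin{lemma}\label{lem:A}
 {\rm(i)} We have $v\in W$ if and only if $\phi(v)\in W$. In that case
 \begin{equation}\label{factor}
  \cA(v)=\phi'(v)A\phi(v),\qquad
  C^{-1}\|v\|_W\le\|\phi(v)\|_W\le C\|v\|_W,
 \end{equation}
 where $C$ depends on $v$ only through a bound for
 $\|v\|_{L^\infty(\Omega)}$.

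 {\rm(ii)} The map $\cA:W\to H$ is Lipschitz continuous on bounded sets.
\end{lemma}

\begin{proof}
For $\theta\in\{\phi,\phi^{-1}\}$ and $z\in W$ we have
$\nabla\theta(z)=\theta'(z)\nabla z$ and
$D^2\theta(z)=\theta'(z)D^2z+\theta''(z)\nabla z\otimes\nabla z$.
Together with \eqref{GN}, $(\phi')^2=a$ and $\phi'\phi''=a'/2$, this gives
(i). For (ii), write
\begin{align*}
 \cA(v)-\cA(z)={}&a(v)A(v-z)+\big(a(v)-a(z)\big)Az\\
 &-\tfrac12a'(v)\nabla(v+z)\cdot\nabla(v-z)
  -\tfrac12\big(a'(v)-a'(z)\big)|\nabla z|^2,
\end{align*}
and recall that $a,a',a''$ are bounded and
$W\subset L^\infty(\Omega)\cap W^{1,4}(\Omega)$.
\end{proof}


\subsection{The weak form of the singular term}

As in \cite{SP}, for $v\in V$ and $\xi\in V'$ we write $\xi\in\fw(v)$ if
\begin{equation}\label{VI}
 \dual{\xi,z-v}+\io F_0(v)\le\io F_0(z)\quad\forall\,z\in V.
\end{equation}
The choice $z=0$ shows that $F_0(v)\in L^1(\Omega)$, hence $|v|\le1$.
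Adding two such inequalities, we see that $\fw$ is monotone.

\begin{lemma}\label{lem:f}
 Let $v\in V$ and $\xi\in\fw(v)$. Then:

 {\rm(i)} $|v|<1$ a.e.~in $\Omega$;

 {\rm(ii)} if $\xi\in H$, then $\xi=f_0(v)$ a.e.~in $\Omega$;

 {\rm(iii)} if $v\in W$, $\kappa\in\RR$ and $\xi+\kappa\in\fw(v)$, then
 $\kappa=0$.
\end{lemma}

\begin{proof}
(i) Take $z=sv$ with $0<s<1$. By convexity,
$\io f_0(sv)v\le\dual{\xi,v}$. The integrand is nonnegative, and on
$\{|v|=1\}$ it tends to $+\infty$ as $s\nearrow1$. So this set is null.

(ii) Take $z=v+\zeta(r-v)$, with $r\in(-1,1)$,
$\zeta\in C^1(\overline\Omega)$ and $0\le\zeta\le1$. By convexity,
\[
 \io\zeta\big[\xi(r-v)+F_0(v)-F_0(r)\big]\le0.
\]
Hence, at almost every $x$, the bracket is nonpositive for all rational
$r\in(-1,1)$. Since $F_0$ is differentiable at $v(x)$ by (i), we get
$\xi(x)=f_0(v(x))$.

(iii) As $v$ is continuous, $|v|<1$ on some closed ball in $\Omega$. Let
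$\zeta$ be smooth and supported in this ball, with $\io\zeta=1$. Taking
$z=v+s\zeta$ and letting $s\to0$ from both sides, we find
$\dual{\xi,\zeta}=\io f_0(v)\zeta$. The same holds for $\xi+\kappa$, so
$\kappa=0$.
\end{proof}


\section{The 6th and 4th order problems}
\label{sec:main}

Terms and conditions carrying a factor $\delta$ or $\eps$ are omitted when
that factor is zero.

\begin{definition}\label{def:sol}
 A weak solution of \eqref{CH1}-\eqref{CH3} is a triplet $(u,w,\xi)$ with
 \begin{align*}
  & u\in H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;W),\qquad
    \eps u\in H^1(0,T;H),\\
  & \delta u\in L^\infty(0,T;W)\cap L^2(0,T;H^3(\Omega)),\qquad
    F(u)\in L^\infty(0,T;L^1(\Omega)),\\
  & w\in L^2(0,T;V),\qquad \xi\in L^2(0,T;V'),
 \end{align*}
 such that $u(0)=u_0$ and, a.e.~in $(0,T)$,
 \begin{align}
  \label{w1} & u_t+Aw=0\quad\text{in }V',\\
  \label{w2} & w=\delta A^2u+\cA(u)+\xi-\lambda u+\eps u_t
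    \quad\text{in }V',\\
  \label{w3} & \xi\in\fw(u).
 \end{align}
\end{definition}

For $\delta>0$ this is \cite[Def.~3.1]{SP}. For $\delta=0$ it is equivalent
to \cite[Def.~4.1]{SP}. Indeed, $\cA(u)\in L^2(0,T;H)$ by $|u|\le1$ and
\eqref{factor}. Comparison in \eqref{w2} and Lemma~\ref{lem:f}(ii) then give
\begin{equation}\label{strong}
 \xi=f_0(u)\in L^2(0,T;H),\qquad w=\cA(u)+f(u)+\eps u_t\ \text{ in }H
 \qquad(\delta=0).
\end{equation}
Conversely, \eqref{strong} implies \eqref{w3} by convexity. The following
statement therefore contains both \cite[Thm.~3.2]{SP} and
\cite[Thm.~5.1]{SP}.

\begin{theorem}\label{thm:main}
 Assume \eqref{hpa}-\eqref{hpf}, let $\delta,\eps\ge0$, and let
 \begin{equation}\label{hpu}
  u_0\in V,\qquad\delta u_0\in W,\qquad F(u_0)\in L^1(\Omega),\qquad
  m:=(u_0)_\Omega\in(-1,1).
 \end{equation}
 Then a weak solution $(u,w,\xi)$ exists. If $\delta>0$, it is unique.
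\end{theorem}

The proof occupies the next four subsections.


\subsection{Approximation}

For an integer $n\ge1$, let $\tau:=T/n$ and
\[
 f_n(r):=\begin{cases}
  \max\{-n,\min\{f_0(r),n\}\}&\text{if }|r|<1,\\
  \pm n&\text{if }\pm r\ge1,
 \end{cases}
 \qquad F_n(r):=\int_0^rf_n(s)\,ds.
\]
By \eqref{hpf}, $f_n$ is bounded, nondecreasing, Lipschitz and piecewise
$C^1$, and $0\le F_n\nearrow F_0$ pointwise on $\RR$. We also fix
$\Lambda\in C_c^\infty(\RR)$ with $\Lambda(r)=\lambda r^2/2$ on $[-1,1]$.
Let $X:=W$ if $\delta>0$ and $X:=V$ if $\delta=0$, and define on $X$
\[
 E_n(v):=\frac\delta2\|Av\|^2+\frac12\|\nabla\phi(v)\|^2
  +\io\big(F_n(v)-\Lambda(v)\big).
\]
Starting from $u^0:=u_0$, for $k=1,\dots,n$ we choose a minimizer $u^k$ of
\begin{equation}\label{min}
 E_n(v)+\frac1{2\tau}\Big(\|v-u^{k-1}\|_*^2+\eps\|v-u^{k-1}\|^2\Big)
 \quad\text{over }\{v\in X:\ v_\Omega=m\}.
\end{equation}
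A minimizer exists. Indeed, a minimizing sequence $v_j$ is bounded in $X$,
so a subsequence converges to some $v$ weakly in $X$ and strongly in $H$.
Then $\phi(v_j)\to\phi(v)$ strongly in $H$ and weakly in $V$. Along this
subsequence the first two terms of $E_n$ are lower semicontinuous, and all
other terms converge.

\smallskip\noindent
{\bf Euler-Lagrange equation.}~~Write $u:=u^k$ and
$d:=(u^k-u^{k-1})/\tau$. By dominated convergence, the functional in
\eqref{min} can be differentiated at $u$ in every direction
$y\in X\cap L^\infty(\Omega)$ with $y_\Omega=0$. Thus the linear form
\[
 y\mapsto\delta(Au,Ay)+\big(\nabla\phi(u),\nabla(\phi'(u)y)\big)
  +\big(f_n(u)-\Lambda'(u)+\cN d+\eps d,\,y\big)
\]
on $X\cap L^\infty(\Omega)$ vanishes when $y_\Omega=0$, and so equals
$\mu\io y$ for some $\mu\in\RR$. Set $w^k:=\mu-\cN d$ and
$h^k:=w^k+\Lambda'(u)-\eps d$. Then $d+Aw^k=0$, $\|\nabla w^k\|=\|d\|_*$,
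and, for all $y\in X\cap L^\infty(\Omega)$,
\begin{equation}\label{EL}
 \delta(Au,Ay)+\big(\nabla\phi(u),\nabla(\phi'(u)y)\big)+(f_n(u),y)
 =(h^k,y).
\end{equation}

\smallskip\noindent
{\bf Regularity.}~~If $\delta=0$, take $y=\zeta/\phi'(u)$ with
$\zeta\in C^1(\overline\Omega)$. By density we obtain
\[
 A\phi(u)=\frac{h^k-f_n(u)}{\phi'(u)}\in H.
\]
Hence $\phi(u)\in W$, and $u\in W$ by Lemma~\ref{lem:A}. So $u\in W$ for
every $\delta\ge0$, and by \eqref{factor} the second term of \eqref{EL}
equals $(\cA(u),y)$. If $\delta>0$, then \eqref{EL} and the self-adjointness
of $A$ give $Au\in W$ as well. In both cases,
\begin{equation}\label{ELs}
 \delta A^2u+\cA(u)+f_n(u)=h^k\quad\text{in }H.
\end{equation}

Let $u_n,w_n,h_n$ take the values $u^k,w^k,h^k$ on $((k-1)\tau,k\tau]$. Let
$\hu_n$ be the continuous piecewise affine function with
$\hu_n(k\tau)=u^k$, and let $\xi_n:=f_n(u_n)$. Almost everywhere in $(0,T)$
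we then have
\begin{align}
 \label{n1} & \partial_t\hu_n+Aw_n=0,\\
 \label{n2} & \delta A^2u_n+\cA(u_n)+\xi_n
   =w_n+\Lambda'(u_n)-\eps\partial_t\hu_n=h_n,\\
 \label{n3} & \dual{\xi_n,z-u_n}+\io F_n(u_n)\le\io F_0(z)
   \quad\forall\,z\in V.
\end{align}
The last line holds because $F_n$ is convex and $F_n\le F_0$.


\subsection{A priori estimates}

From now on, $c$ denotes constants that depend only on
$\Omega,T,a,f,\Lambda,\eps$ and on upper bounds for $\cE_\delta(u_0)$ and
$(1-|m|)^{-1}$. Constants $C$ may also depend on $\delta$. Neither kind
depends on $n$.

\smallskip\noindent
{\bf Energy estimate.}~~Comparing $u^k$ with $u^{k-1}$ in \eqref{min} and
summing, we get, for $0\le k\le n$,
\[
 E_n(u^k)+\frac12\int_0^{k\tau}\big(\|\nabla w_n\|^2
  +\eps\|\partial_t\hu_n\|^2\big)\le E_n(u_0)\le\cE_\delta(u_0).
\]
The last inequality uses $|u_0|\le1$ and $F_n\le F_0$. Since $\Lambda$ is
bounded and every $u^k$ has mean $m$, it follows that
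\begin{align}
 \label{e1} & \|u_n\|_{L^\infty(0,T;V)}+\|\hu_n\|_{L^\infty(0,T;V)}
   +\delta^{1/2}\|Au_n\|_{L^\infty(0,T;H)}\le c,\\
 \label{e2} & \|F_n(u_n)\|_{L^\infty(0,T;L^1(\Omega))}\le c,\\
 \label{e3} & \|\nabla w_n\|_{L^2(0,T;H)}+\|\partial_t\hu_n\|_{L^2(0,T;V')}
   +\eps\|\partial_t\hu_n\|_{L^2(0,T;H)}\le c.
\end{align}

\smallskip\noindent
{\bf Second estimate.}~~To control the mean of $h:=h^k$, we take $y=u-r$ in
\eqref{EL}, where $r$ is either of the two numbers $m\pm(1-|m|)/2$. The
first term is nonnegative. The second equals
\[
 \io\Big(a(u)+\frac{a'(u)}2(u-r)\Big)|\nabla u|^2\ge-c,
\]
by \eqref{e1} and because $a'$ has compact support. By convexity, the third
is at least $-|\Omega|F_0(r)\ge-c$. Hence
\[
 -c\le(h,u-r)=(h-h_\Omega,u)+|\Omega|(m-r)h_\Omega.
\]
Using both values of $r$, and then the Poincar\'e-Wirtinger inequality, we
find
\[
 |h_\Omega|\le c\big(1+\|h-h_\Omega\|\big)
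  \le c\big(1+\|\nabla w^k\|+\eps\|d\|\big).
\]
Since $|w^k_\Omega-h_\Omega|\le c$, \eqref{e3} yields
\begin{equation}\label{e4}
 \|h_n\|_{L^2(0,T;H)}+\|w_n\|_{L^2(0,T;V)}\le c.
\end{equation}

\smallskip\noindent
{\bf Third estimate.}~~We claim that
\begin{equation}\label{e5}
 \|\phi(u_n)\|_{L^2(0,T;W)}
 +\delta^{1/2}\|u_n\|_{L^2(0,T;H^3(\Omega))}\le C.
\end{equation}
If $\delta=0$, we multiply \eqref{ELs} by $A\phi(u)$. Since
\[
 \big(f_n(u),A\phi(u)\big)=\io f_n'(u)\phi'(u)|\nabla u|^2\ge0,
\]
\eqref{factor} gives $\alow^{1/2}\|A\phi(u)\|\le\|h^k\|$, and \eqref{e5}
follows from \eqref{e1} and \eqref{e4}.

If $\delta>0$, we multiply \eqref{ELs} by $Au$ instead. As
$(f_n(u),Au)\ge0$, we obtain
\begin{equation}\label{e6}
 \delta\|\nabla Au_n\|^2+\big(\cA(u_n),Au_n\big)\le\|h_n\|\,\|Au_n\|.
\end{equation}
Now $u_n$ is bounded in $L^\infty(0,T;W)$ by \eqref{e1}. By
Lemma~\ref{lem:A} so is $\phi(u_n)$, and $\cA(u_n)$ is bounded in
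$L^\infty(0,T;H)$. Integrating \eqref{e6} in time, we get \eqref{e5} again.


\subsection{Passage to the limit}

We allow $\delta$ to vary in this step, so that it can be reused in
Section~\ref{sec:limit}.

\begin{lemma}\label{lem:lim}
 Let $0\le\delta_n\to\delta$. Let $\hu_n,u_n,w_n,\xi_n,h_n$ be any
 functions satisfying \eqref{n1}-\eqref{e5} with $\delta_n$ in place of
 $\delta$, and with constants independent of $n$. Suppose that
 \[
  \hu_n(0)\to u_0\ \text{ in }H,\qquad
  \hu_n-u_n\to0\ \text{ in }L^2(0,T;V').
 \]
 Then there is a weak solution $(u,w,\xi)$ such that, along a subsequence,
 \begin{align*}
  & u_n\to u\ \text{ strongly in }L^2(0,T;V),
  && \cA(u_n)\to\cA(u)\ \text{ weakly in }L^2(0,T;H),\\
  & w_n\to w\ \text{ weakly in }L^2(0,T;V),
  && \xi_n\to\xi\ \text{ weakly in }L^2(0,T;V').
 \end{align*}
 The bounds \eqref{e1}-\eqref{e4} hold for the limit functions, with $F_0$
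 in place of $F_n$.
\end{lemma}

\begin{proof}
We extract subsequences without relabelling. By the Aubin-Lions lemma,
$\hu_n\to u$ in $C^0([0,T];H)$, and $u(0)=u_0$. Since
$\|v\|^2\le\|v\|_V\|v\|_{V'}$, also $u_n\to u$ in $L^2(Q)$. We may assume
that this convergence holds a.e.~in $Q$, and in $H$ for a.e.~$t$. Weak
compactness gives $w$, equation \eqref{w1}, and the limit versions of
\eqref{e1}, \eqref{e3} and \eqref{e4}. For fixed $j\ge1$, the function
$F_j$ is Lipschitz and $F_j\le F_n$ when $n\ge j$. So \eqref{e2} gives
$\io F_j(u(t))\le c$ for a.e.~$t$, and $\io F_0(u(t))\le c$ by monotone
convergence. In particular, $|u|\le1$ and $\Lambda'(u)=\lambda u$.

Next, $\phi(u_n)\to\phi(u)$ strongly in $L^2(0,T;H)$ and, by \eqref{e5},
weakly in $L^2(0,T;W)$. Hence $u\in L^2(0,T;W)$ by Lemma~\ref{lem:A}.
Moreover, $\nabla\phi(u_n)\to\nabla\phi(u)$ in $L^2(Q)$, since
$\|\nabla v\|^2\le\|v\|\,\|Av\|$ on $W$. The functions $\phi'(u_n)$ and
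$1/\phi'(u_n)$ are uniformly bounded and converge a.e. Therefore
\begin{align*}
 \nabla u_n=\nabla\phi(u_n)/\phi'(u_n)&\to\nabla u
   &&\text{strongly in }L^2(Q),\\
 \cA(u_n)=\phi'(u_n)A\phi(u_n)&\to\cA(u)
   &&\text{weakly in }L^2(Q).
\end{align*}
By \eqref{e1} and \eqref{e5}, $\delta u$ has the required regularity and
$\delta_nA^2u_n\to\delta A^2u$ weakly in $L^2(0,T;V')$; if $\delta=0$, the
norm of this term is $O(\delta_n^{1/2})$. Thus every term of \eqref{n2}
other than $\xi_n$ converges weakly in $L^2(0,T;V')$. Then so does $\xi_n$,
and its limit $\xi$ satisfies \eqref{w2}.

Finally, replace $F_n$ by the smaller function $F_j$, $j\le n$, in
\eqref{n3}, and integrate over an interval $I\subset(0,T)$. As $u_n$
converges strongly in $L^2(0,T;V)$, we obtain
\[
 \int_I\Big(\dual{\xi,z-u}+\io F_j(u)\Big)\le|I|\io F_0(z)
 \quad\forall\,z\in V.
\]
The function $t\mapsto\io F_j(u(t))$ is continuous. We divide by $|I|$,
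shrink $I$ to a common Lebesgue point of $\xi$ and $\dual{\xi,u}$, and let
$j\to\infty$. This gives \eqref{w3}.
\end{proof}

For the functions constructed above, $\hu_n(0)=u_0$ and
\[
 \|\hu_n-u_n\|_{L^2(0,T;V')}\le\tau\|\partial_t\hu_n\|_{L^2(0,T;V')}
 \le c\tau.
\]
Lemma~\ref{lem:lim} with $\delta_n=\delta$ thus proves the existence part of
Theorem~\ref{thm:main}.


\subsection{Uniqueness}

Let $\delta>0$, and let $(u,w,\xi)$ and $(\tilde u,\tilde w,\tilde\xi)$ be
weak solutions with the same initial datum. By \eqref{w1},
$v:=u-\tilde u$ has zero mean, so that $\|v\|_W\le c\|Av\|$. From
$\|v\|^2\le\|v\|_*\|\nabla v\|$ and $\|\nabla v\|^2\le\|v\|\,\|Av\|$ we also
have $\|v\|\le\|v\|_*^{2/3}\|Av\|^{1/3}$.

We test the difference of the equations \eqref{w1} by $\cN v$, and that of
the equations \eqref{w2} by $v$. Since $\fw$ is monotone and
$u,\tilde u\in L^\infty(0,T;W)$, Lemma~\ref{lem:A}(ii) and Young's
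inequality give
\begin{align*}
 \frac12\frac{d}{dt}\big(\|v\|_*^2+\eps\|v\|^2\big)+\delta\|Av\|^2
 &\le\lambda\|v\|^2+\|\cA(u)-\cA(\tilde u)\|\,\|v\|\\
 &\le C\|Av\|^{4/3}\|v\|_*^{2/3}\le\delta\|Av\|^2+C\|v\|_*^2,
\end{align*}
where $C$ now depends on the two solutions. By Gronwall's lemma,
$u=\tilde u$. Then \eqref{w1}-\eqref{w2} show that
$\xi-\tilde\xi=w-\tilde w$ is constant in space for a.e.~$t$. This constant
vanishes by Lemma~\ref{lem:f}(iii), which completes the proof of
Theorem~\ref{thm:main}.\qed


\section{From the 6th order to the 4th order problem}
\label{sec:limit}

The next result contains \cite[Thm.~4.2]{SP}, where the initial data are
assumed to converge in $V$ and their energies to converge to the finite
value $\cE_0(u_0)$.

\begin{theorem}\label{thm:limit}
 Assume \eqref{hpa}-\eqref{hpf}, let $a$ be concave on $[-1,1]$, and let
 $\eps\ge0$. For $\delta\in(0,1)$, let $(u_\delta,w_\delta,\xi_\delta)$ be
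 the weak solution with an initial datum $u_{0,\delta}$ satisfying
 \eqref{hpu}. Suppose that, as $\delta\searrow0$,
 \begin{equation}\label{data}
  u_{0,\delta}\to u_0\ \text{ in }H,\qquad (u_0)_\Omega\in(-1,1),\qquad
  \limsup\cE_\delta(u_{0,\delta})<+\infty.
 \end{equation}
 Then every sequence $\delta\searrow0$ has a subsequence along which
 \begin{align*}
  u_\delta&\to u&&\text{weakly star in }
    H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;W),\\
  \eps u_\delta&\to\eps u&&\text{weakly in }H^1(0,T;H),\\
  \delta u_\delta&\to0&&\text{strongly in }L^2(0,T;H^3(\Omega)),\\
  w_\delta&\to w&&\text{weakly in }L^2(0,T;V),\\
  \xi_\delta&\to f_0(u)&&\text{weakly in }L^2(0,T;V'),
 \end{align*}
 where $(u,w,f_0(u))$ is a weak solution for $\delta=0$ with datum $u_0$.
\end{theorem}

We only need to make \eqref{e5} uniform in $\delta$. As in \cite{SP}, this
rests on the integration by parts formula of \cite[Lemma~2.3]{DGG}, which we
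derive in the form required here.

\begin{lemma}\label{lem:coer}
 Let $a$ be concave on $[-1,1]$. If $v\in W\cap H^3(\Omega)$ and
 $|v|\le1$, then
 \[
  \big(\cA(v),Av\big)\ge\frac{2\alow}3\|Av\|^2-c\|\nabla v\|^2.
 \]
\end{lemma}

\begin{proof}
Since $H^3(\Omega)\subset C^1(\overline\Omega)\cap W^{2,4}(\Omega)$, the
vector field
\[
 Y:=a'(v)|\nabla v|^2\nabla v
  +2a(v)\big(\Delta v\,\nabla v-D^2v\,\nabla v\big)
\]
has components in $V$. Its divergence is
\[
 \dive Y=a''(v)|\nabla v|^4+3a'(v)|\nabla v|^2\Delta v
  +2a(v)\big(|\Delta v|^2-|D^2v|^2\big).
\]
Consequently, almost everywhere in $\Omega$,
\begin{equation}\label{point}
 6\,\cA(v)\,Av=4a(v)|\Delta v|^2+2a(v)|D^2v|^2-a''(v)|\nabla v|^4+\dive Y.
\end{equation}
Extend $\bn$ smoothly to $\overline\Omega$. On $\Gamma$ the vector
$\nabla v$ is tangential, and differentiating $\nabla v\cdot\bn=0$ along it
gives $|(D^2v\,\nabla v)\cdot\bn|\le c|\nabla v|^2$. Thus
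$|Y\cdot\bn|\le c|\nabla v|^2$ on $\Gamma$. The trace inequality
$\|g\|_{L^2(\Gamma)}^2\le c\|g\|\,\|g\|_V$ then yields
\[
 \Big|\io\dive Y\Big|\le2\alow\|D^2v\|^2+c\|\nabla v\|^2.
\]
It remains to integrate \eqref{point} and use $a''(v)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By uniqueness, $(u_\delta,w_\delta,\xi_\delta)$ is the solution constructed
in Section~\ref{sec:main}. Hence it satisfies \eqref{e1}-\eqref{e4}, with
$F_0$ in place of $F_n$. By \eqref{data}, the constants $c$ are independent
of $\delta$ for small $\delta$.

For fixed $\delta$, the approximations satisfy $Au_n\to Au_\delta$ strongly
in $L^2(0,T;H)$, by Lemma~\ref{lem:lim}, \eqref{e5} and the inequality
$\|Av\|^2\le\|\nabla v\|\,\|\nabla Av\|$. We may therefore integrate
\eqref{e6} in time and let $n\to\infty$, using lower semicontinuity in the
first term. This gives
\[
 \int_0^T\Big(\delta\|\nabla Au_\delta\|^2
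  +\big(\cA(u_\delta),Au_\delta\big)\Big)\le c\|Au_\delta\|_{L^2(0,T;H)}.
\]
Since $|u_\delta|\le1$, Lemma~\ref{lem:coer} and Young's inequality imply
\begin{equation}\label{unif}
 \|u_\delta\|_{L^2(0,T;W)}
 +\delta^{1/2}\|u_\delta\|_{L^2(0,T;H^3(\Omega))}\le c.
\end{equation}
By Lemma~\ref{lem:A}(i), \eqref{e5} then holds uniformly in $\delta$.

Given $\delta_n\searrow0$, we apply Lemma~\ref{lem:lim} with
$\hu_n=u_n:=u_{\delta_n}$, $w_n:=w_{\delta_n}$ and $\xi_n:=\xi_{\delta_n}$.
Here \eqref{n1}-\eqref{n3} follow from \eqref{w1}-\eqref{w3}, because
$\Lambda'(u_\delta)=\lambda u_\delta$ and $F_n\le F_0$. The limit is a weak
solution for $\delta=0$, and $\xi=f_0(u)$ by \eqref{strong}. The remaining
convergences follow from \eqref{e1}, \eqref{e3} and \eqref{unif}.
\end{proof}


\end{document}
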